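\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition }}{\par\medskip}
\newenvironment{example}{\par\medskip\noindent{\bf Example }}{\par\medskip}
\newenvironment{proof}{\par\noindent{\em Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Polar duality of singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W.~Ebeling checked case by case that Arnold's strange duality and its extension to complete intersections come from a polar duality of Newton polyhedra, given by a unimodular matrix with positive entries. We determine exactly when such a duality exists for a non-degenerate weighted homogeneous function on a Gorenstein affine toric variety of any dimension $n\ge3$. The zero set must have $a$-invariant one and rational singularities outside the origin. The dual is then unique and of the same kind, and there is a version for every positive $a$-invariant. We prove Saito's duality and the exchange of Dolgachev and Gabrielov numbers for the dual pairs, give a sharp bound for their degree, and examine how far isolated singularities are preserved.
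\end{abstract}

\section*{Introduction}

The main theorem of \cite{E00} concerns 33 weighted homogeneous surface singularities occurring in Arnold's strange duality and its extension by Ebeling and Wall \cite{EW}. It asserts that a unimodular matrix with positive entries carries the Newton polyhedron of each of them to the polar dual of the full Newton polyhedron of its partner. The proof is a verification of all cases. The singularity $I_{1,0}$ enters only through an unexplained monomial, and it is left out when K.~Saito's duality \cite{Sa} of characteristic polynomials is deduced.

Simplices in $\RR^n$ are treated by M.~Kobayashi \cite{Ko} and in \cite{E06}. For invertible polynomials the duality is the transposition of Berglund and H\"ubsch \cite{BH}. In that setting Ebeling and Gusein-Zade proved Saito's duality \cite{EG11,EG12}, and Ebeling and Takahashi proved, in three variables, that Dolgachev and Gabrielov numbers are exchanged \cite{ET11,ET13}. The latter authors also handled certain complete intersections in $\CC^4$ \cite{ET16,ET21}. Transposition makes sense for arbitrary polytopes: this is P.~Clarke's duality of toric Landau--Ginzburg models \cite{Cl} and, for Calabi--Yau hypersurfaces, the duality of good pairs \cite{ACG16}. Harder and Lee \cite{HL} established a duality of orbifold Hodge numbers for Clarke's pairs.

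Our construction of the dual is this transposition. What we add is the exact class of singularities for which it has the properties found in \cite{E00}. We allow any dimension $n\ge3$, any Gorenstein affine toric variety and any Newton polytope. It turns out that the matrix is positive precisely when the singularities outside the origin are rational, and unimodular precisely when the $a$-invariant is one. Since the transpose of a positive matrix is positive, this class is closed under duality (Theorem~\ref{main}). It contains $I_{1,0}$, with no additional monomial.

We then prove Saito's duality for all these pairs (Theorem~\ref{saito}; this is related to \cite{HL}, but the proof is direct), and a form of the equality of Dolgachev and Gabrielov numbers valid in every dimension (Theorem~\ref{cusp}). For fixed dimension and $a$-invariant there are finitely many pairs, and Theorem~\ref{bound} gives a sharp bound for their degree. We do not list them. One might hope that the dual of an isolated singularity is always isolated. Theorem~\ref{isolated} shows that this holds exactly for $n=3$. It also shows that dual pairs of isolated singularities beyond the simplicial case exist for every $n$, whereas the extension to isolated complete intersection singularities (ICIS) stops at $n=4$.

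\section{Newton diagrams on toric varieties}

Let $N$ and $M$ be dual lattices of rank $n\ge3$. We write $\conv$, $\pos$ and $\Int$ for convex hull, positive hull and interior. The dual of a cone $\sigma$ is $\sigma^\vee$. The polar dual of a set $S$ is $S^\circ=\{y \mid \la x,y\ra\ge-1 \mbox{ for all } x\in S\}$.

Let $\mu\in M$, let $P\subset N_\RR$ be an $(n-1)$-dimensional lattice polytope on which $\mu$ takes the value $1$, and put $\sigma=\pos P$. Then $X=\operatorname{Spec}\CC[\sigma^\vee\cap M]$ is a Gorenstein toric variety with a fixed point $0$, and every such affine variety arises in this way. Its dense torus is denoted by $T$. The monomial $x^\mu$ generates the canonical module.

\begin{definition}
A {\em weight system} $W=(\sigma,w;h)$ consists of such a cone, a primitive vector $w\in N\cap\Int\sigma$, and a positive integer $h$, the {\em degree}. Its {\em $a$-invariant} is $a=h-\la\mu,w\ra$.
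\end{definition}

For $X=\CC^n$ we have $\mu=(1,\dots,1)$, and $W$ is a reduced weight system in the usual sense. The classes c) and d) of \cite{E00} correspond to the quadrics $xw=y^2$ and $xw=yz$ in $\CC^4$.

The vector $w$ defines an action of $\CC^*$ on $X$. Let $f=\sum c_mx^m\ne0$ be a regular function on $X$ of degree $h$, and let $D$ be the subscheme $f=0$.

\begin{definition}
The {\em Newton diagram} of $f$ is $\Gamma=\conv\{m\mid c_m\neq0\}$. The {\em full Newton diagram} is $\Delta(W)=\{m\in\sigma^\vee\mid\la m,w\ra=h\}$. As in \cite{E00}, the {\em Newton polyhedron} and the {\em full Newton polyhedron} are
$$\tilde\Gamma=\conv(\{0\}\cup\Gamma)-\mu,\qquad \tilde\Delta(W)=\conv(\{0\}\cup\Delta(W))-\mu .$$
\end{definition}

We call $f$ {\em non-degenerate} if, for each face $G$ of $\Gamma$ including $\Gamma$ itself, the zero scheme of $f_G=\sum_{m\in G}c_mx^m$ in $T$ is smooth. This holds for general coefficients.

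The polyhedron $\tilde\Delta(W)$ is given by $\la u,w\ra\le a$ and $\la u,v\ra\ge-1$ for $v\in P$. So it contains the origin in its interior if and only if $a>0$, and then
\begin{equation}\label{polar}
\tilde\Delta(W)^\circ=\conv(P\cup\{-w/a\}).
\end{equation}
We put
$$Q=\Gamma-\mu,\qquad K=\pos Q .$$
Note that $w$ takes the value $a$ on $Q$. The following proposition is a variant of the familiar criterion for a non-degenerate hypersurface to be canonical (see \cite{IP}). Rational singularities are understood to be normal.

\begin{proposition}\label{crit}
Let $f$ be non-degenerate and $a>0$. The following are equivalent:
\begin{itemize}
\item[(i)] $D\setminus\{0\}$ has rational singularities;
\item[(ii)] $K^\vee\cap\partial\sigma=\{0\}$;
\item[(iii)] $\sigma^\vee\setminus\{0\}\subset\Int K$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $U=X\setminus\{0\}$. The variety $X$ has canonical singularities, and $D$ is Gorenstein. For Gorenstein varieties, rational is equivalent to canonical and to klt \cite[5.22, 5.24]{KM}. By inversion of adjunction \cite[5.50, 5.51]{KM}, (i) therefore holds if and only if $D\cap U$ is reduced and the pair $(U,D\cap U)$ is purely log terminal (plt).

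A primitive vector $v\in\sigma\cap N$ defines a toric divisor $E_v$ over $X$. Its centre meets $U$ if and only if $v\in\partial\sigma$. Its log discrepancy with respect to $(X,D)$ is
$$l(v)=\la\mu,v\ra-\min_{m\in\Gamma}\la m,v\ra=-\min_{u\in Q}\la u,v\ra .$$
All the cones are rational, so (ii) says that $l(v)>0$ for all primitive $v\in\partial\sigma$.

Assume (i). Then $l(v)>0$ if $v\in\partial\sigma$ is not a vertex of $P$, since $E_v$ is exceptional. If $v$ is a vertex, then $l(v)=1$ unless $E_v\subset D$. Suppose that $E_v\subset D$. Since $D$ is Cohen--Macaulay of dimension at least two, $D\setminus\{0\}$ is connected. Being normal, it is irreducible, and so $D=E_v$. Then $f$ is a multiple of a monomial $x^m$ with $\mu-m\in\sigma^\vee$. This gives $a=\la m-\mu,w\ra\le0$, a contradiction. Hence (ii) holds.

Assume (ii). Then $D$ has no toric component and is reduced. Choose a regular subdivision of $\sigma$ on whose cones $l$ is linear, and let $\pi:\hat X\to X$ be the resulting resolution. By non-degeneracy the strict transform $\hat D$ of $D$ is smooth and transversal to all orbits. We have
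$$\pi^*(K_X+D)=K_{\hat X}+\hat D+\sum(1-l(v))E_v ,$$
and every $E_v$ which meets $\pi^{-1}(U)$ has a coefficient $\le0$. So the pair is plt on $U$, which gives (i).

By duality, (iii) is equivalent to
\begin{equation}\label{dualcone}
K^\vee\setminus\{0\}\subset\Int\sigma ,
\end{equation}
and this implies (ii). Conversely, assume (ii) and let $x\in K^\vee\setminus\{0\}$ lie outside $\Int\sigma$. Since $a>0$, we have $w\in\Int K^\vee$. The segment from $w$ to $x$ lies in $K^\vee$ and meets $\partial\sigma$, necessarily in the origin. Thus $0\in\Int K^\vee$ and $K=\{0\}$, which is absurd.
\end{proof}

\section{Polar duality}

Objects belonging to a second weight system $W'=(\sigma',w';h')$ will be marked with a prime.

\begin{definition}
A {\em polar dual} of $f$ is a weight system $W'$ together with a linear isomorphism $A:M_\RR\to N'_\RR$ such that
$$A(\tilde\Gamma)=\tilde\Delta(W')^\circ,\qquad A(Q)=P',\qquad A^{-1}(N')\subset M .$$
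Its {\em index} is $[M:A^{-1}(N')]$. It is {\em positive} if $\la Ae,e'\ra>0$ whenever $e$ and $e'$ are the exponents of non-constant monomials on $X$ and on $X'$.
\end{definition}

The index is one exactly when $A$ is unimodular. If $e$ and $e'$ run through the exponents of the coordinates $x,y,z$, the numbers $\la Ae,e'\ra$ are the entries of the matrices in \cite[Table~2]{E00}. We can now state the main theorem.

\begin{theorem}\label{main}
Let $f$ be a non-degenerate function with weight system $W=(\sigma,w;h)$.
\begin{itemize}
\item[(a)] $f$ has a positive polar dual if and only if $a>0$ and $D\setminus\{0\}$ has rational singularities.
\end{itemize}
Suppose that these conditions hold, and put $\delta=\gcd(a,h)$.
\begin{itemize}
\item[(b)] The index of every polar dual of $f$ is divisible by $a$. Up to isomorphism there is exactly one polar dual $(W',A)$ of index $a$. It is positive, and $h'=h/\delta$, $a'=a/\delta$. In particular, a unimodular $A$ exists if and only if $a=1$, and then $h'=h$.
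\item[(c)] Let $\nabla=P+w/a$. Then $\Gamma'=(A^t)^{-1}(\nabla)$ is a lattice polytope in $\Delta(W')$. If $f'$ is a non-degenerate function on $X'$ with Newton diagram $\Gamma'$, then $(W,A^t)$ is a positive polar dual of $f'$ of index $a$. In particular, $D'\setminus\{0\}$ has rational singularities. For $\delta=1$ the correspondence $(W,\Gamma)\mapsto(W',\Gamma')$ is an involution.
\end{itemize}
\end{theorem}

\begin{proof}
For $k\ge1$ let $M_k$ be the lattice of those $m\in M$ for which $k$ divides $\la m,w\ra$. It has index $k$ in $M$, and its dual lattice is $N+\ZZ w/k$.

Let $(W',A)$ be any polar dual. Since $\tilde\Delta(W')$ is bounded, the origin is an interior point of $\tilde\Gamma$, and so $a>0$. Since $\tilde\Gamma$ is bounded, the origin is an interior point of $\tilde\Delta(W')$, and so $a'>0$. By (\ref{polar}), $A$ maps the pyramid with base $Q$ and apex $-\mu$ to the pyramid with base $P'$ and apex $-w'/a'$. Therefore
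\begin{equation}\label{forced}
A(K)=\sigma',\qquad A\mu=w'/a',\qquad A^t\mu'=w/a ,
\end{equation}
the last equation because both sides take the value $1$ on $Q$.

By the first equation, $A$ is positive if and only if condition (iii) of Proposition~\ref{crit} holds. This proves the necessity in (a). By the third equation $A^{-1}(N')\subset M_a$, so the index is divisible by $a$. If it equals $a$, then $A$ identifies $N'$ with $M_a$, the cone $\sigma'$ with $K$, and $w'$ with the primitive vector of $M_a$ in $\pos\{\mu\}$. The second equation now determines $a'$, and hence $h'$. This proves uniqueness.

Now assume the conditions in (a). By Proposition~\ref{crit}, $\dim\Gamma=n-1$ and $\mu\in\Int K$. We set
\begin{equation}\label{model}
\begin{gathered}
N'=M_h,\quad M'=N+\ZZ\frac wh,\quad P'=\Gamma,\quad \mu'=\frac wh,\quad w'=\frac h\delta\,\mu,\quad h'=\frac h\delta,\\
Au=u+\frac{\la u,w\ra}{a}\,\mu .
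\end{gathered}
\end{equation}
Then $A(Q)=\Gamma=P'$ and $A\mu=(h/a)\mu$, so $w'\in\Int\sigma'$. As $\mu$ is primitive in $M$ and $\la\mu,w\ra=h-a$, the vector $w'$ is primitive in $M_h$. Hence $W'$ is a weight system, with $a'=h'-\la w',\mu'\ra=a/\delta$ and $A\mu=w'/a'$. By (\ref{polar}) we get $A(\tilde\Gamma)=\tilde\Delta(W')^\circ$. The inverse of $A$ is $m\mapsto m-\la m,w\ra\mu/h$, and $\la Au,w\ra=(h/a)\la u,w\ra$. It follows that $A^{-1}(M_h)=M_a$. So $(W',A)$ is a polar dual of index $a$, and it is positive by (iii). This proves (a) and (b).

We have $A^tx=x+\la\mu,x\ra w/a$. Therefore $A^t(P)=\nabla$, that is,
$$\Gamma'=P .$$
This is a lattice polytope for $M'$. It lies in $\sigma'^\vee$, and $w'$ takes the value $h'$ on it. Moreover, $A^t(\Gamma'-\mu')=P$ and $A^t\mu'=w/a$, so $A^t(\tilde\Gamma')=\tilde\Delta(W)^\circ$. The lattice $A^t(M')$ is the dual lattice $N+\ZZ w/a$ of $M_a$, in which $N$ has index $a$. Thus $(W,A^t)$ is a polar dual of $f'$ of index $a$. The positivity conditions for $A$ and $A^t$ coincide, so (a) applies to $f'$. If $\delta=1$, then $a'=a$ and $(W,A^t)$ is the polar dual which (b) assigns to $f'$. Finally $\nabla'=P'+w'/a'=A(\Gamma)$, whence $\Gamma''=\Gamma$.
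\end{proof}

From now on we assume that $f$ is non-degenerate and satisfies the conditions of Theorem~\ref{main}(a). We call $f'$ the {\em dual} of $f$ and use the model (\ref{model}), in which $P$ and $\Gamma$ are simply interchanged.

The conditions hold whenever $a>0$ and $D$ has an isolated singularity. In particular they cover the classes a)--d) of \cite{E00}, taken with general coefficients. By uniqueness, our dual is then the one found there.

\begin{example}
Eliminating the cubic term from one of the equations of $I_{1,0}$ gives a smooth conic, which the remaining quadratic form cuts in four distinct points. So this singularity can be written as
$$xy_1=y^2,\qquad xy+cy^2+yy_1+z^3=0\qquad(c^2\ne4).$$
With exponents taken with respect to $x,y,z$, we have $\mu=(0,1,1)$, $w=(3,3,2)$, $h=6$ and $a=1$. The vertices of $Q$ are $(1,0,-1)$, $(-1,2,-1)$, $(0,-1,2)$. Those of $P$ are $(2,1,0)$, $(0,1,0)$, $(0,0,1)$. The symmetric unimodular matrix
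$$A=\begin{pmatrix}3&2&1\\2&2&1\\1&1&1\end{pmatrix}$$
maps the former to the latter and $\mu$ to $w$. Hence $I_{1,0}$ is self-dual, and the results below apply to it.
\end{example}

\section{Saito's duality}

We allow the empty face, with $\dim\emptyset=-1$. The normalized volume of a lattice polytope $F$ in its affine span is denoted by $\Vol F$, and $\Vol\emptyset=1$. To a face $F$ of $P$ corresponds an orbit $O_F\subset X$ with character lattice $M\cap F^\perp$. Thus $O_\emptyset=T$ and $O_P=\{0\}$. The number $\Vol F$ is the local stringy Euler number of $X$ along $O_F$ \cite{BD}. If $X$ has a toric crepant resolution, it is the Euler characteristic of the fibres over $O_F$.

Let $\varphi$ be a regular function on $X$ with $\varphi(0)=0$. For $F\neq P$ let $\zeta_{\varphi,F}(\lambda)$ be the zeta function of the monodromy on the part of the Milnor fibre at $0$ which lies in $O_F$. We normalize it as the alternating product of the characteristic polynomials on cohomology with compact support.

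\begin{definition}
The {\em stringy characteristic function} of $\varphi$ is
$$\psi_\varphi(\lambda)=\Big((\lambda-1)^{-\Vol P}\prod_{F\ne P}\zeta_{\varphi,F}(\lambda)^{\Vol F}\Big)^{(-1)^{n-1}} .$$
\end{definition}

For an isolated singularity on $\CC^n$ this is the characteristic polynomial of the monodromy. For the classes c) and d) it is the polynomial $\psi$ of \cite[Sect.~4]{E00}. The corrections by $\lambda-1$ and $\lambda^2-1$ made there come from $\Vol P=2$ and from an edge of $P$ of length two.

We need two known formulas. First, let $\Gamma_+$ be the sum of $\sigma^\vee$ and the Newton polytope of $\varphi$, and suppose that $\varphi$ is non-degenerate on the compact faces of $\Gamma_+$. The extension of Varchenko's formula by Matsui and Takeuchi \cite[Theorem~3.4]{MT}, applied to the orbit closures, gives
\begin{equation}\label{MT}
\zeta_{\varphi,F}(\lambda)=\prod_s(\lambda^{d(s)}-1)^{(-1)^{\dim s}\Vol s}.
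\end{equation}
Here $s$ runs over the compact faces of $\Gamma_+$ which lie in $F^\perp$ and have codimension one in it, and $d(s)$ is the lattice distance of $s$ from the origin.

Secondly, the zero set of a non-degenerate Laurent polynomial in a torus of dimension $r\geq1$ has Euler characteristic $(-1)^{r-1}$ times the normalized $r$-dimensional volume of the Newton polytope \cite{Kh}.

Faces $F$ of $P$ and $G$ of $\Gamma$ are called {\em complementary} if $\la G,F\ra=0$ and $\dim F+\dim G=n-2$. Then $G$ spans $F^\perp$ and $F$ spans $G^\perp$, so each determines the other. For such a pair with $F\neq P$ we define $i(F)>0$ by
$$\la M\cap F^\perp,w\ra=i(F)\,\ZZ .$$
It divides $h$, and $d(G)=h/i(F)$. For the pair $(P,\emptyset)$ we put $i(P)=h$. Then (\ref{MT}) yields
\begin{equation}\label{psi}
\psi_f(\lambda)=\prod_{(F,G)}(\lambda^{h/i(F)}-1)^{(-1)^{\dim F+1}\Vol F\Vol G},
\end{equation}
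where the product is over all complementary pairs.

The {\em Saito dual} of $\psi=\prod_{k|h}(\lambda^k-1)^{\chi_k}$ is $\psi^*=\prod_{k|h}(\lambda^{h/k}-1)^{-\chi_k}$.

Choose $m_1\in M$ with $\la m_1,w\ra=-1$, and let $\theta=\exp(2\pi\sqrt{-1}\,m_1)\in T'$. This element has order $h$, and it preserves $f'$ because $P\subset N$. Since $am_1-\mu\in M_h$, the power $\theta^a$ is the monodromy $\exp(2\pi\sqrt{-1}\,w'/h')$ of $f'$. So $\theta$ is a geometric root of the monodromy, as considered for invertible polynomials in \cite{EG11}. We define $\psi_\theta$ like $\psi_{f'}$, using the action of $\theta$ on the fibre $f'=1$.

\begin{theorem}\label{saito}
We have $\psi_\theta=(\psi_f^*)^{(-1)^{n-1}}$. If $\gcd(a,h)=1$, then
$$\psi_{f'}=(\psi_f^*)^{(-1)^{n-1}} .$$
\end{theorem}

\begin{proof}
Let $G\ne\Gamma$ be a face of $P'=\Gamma$, and put $F=P\cap G^\perp$ and $S=O'_G\cap\{f'=1\}$. If $F$ is empty, so is $S$. Otherwise $S$ is the zero set of the non-degenerate Laurent polynomial $f'_F-1$. Its Euler characteristic vanishes unless $F$ and $G$ are complementary, so assume that they are.

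We have $kw/h\in N+G^\perp$ if and only if $k\la m,w\ra/h$ is an integer for all $m\in M\cap F^\perp$, that is, if and only if $h/i(F)$ divides $k$. Therefore $N\cap G^\perp$ has index $i(F)$ in the character lattice $M'\cap G^\perp$ of $O'_G$. Since $\mu=1$ on $F$, the normalized volume of $\conv(\{0\}\cup F)$ with respect to $N$ is $\Vol F$. Hence
$$\chi(S)=(-1)^{\dim F}\,i(F)\Vol F .$$

The element $\theta$ acts on $O'_G$ by a translation. Its $k$-th power is trivial if and only if $km_1\in M_h+F^\perp$, that is, if and only if $i(F)$ divides $k$. So all orbits of $\theta$ in $O'_G$ have length $i(F)$, and the zeta function of $\theta$ on $S$ is
$$(\lambda^{i(F)}-1)^{(-1)^{\dim F}\Vol F}.$$

The volume of $G$ is the same for $N'$ as for $M$, because $M_h\cap w^\perp=M\cap w^\perp$. The factor $(\lambda-1)^{-\Vol P'}$ accounts for the pair $(\emptyset,\Gamma)$. We obtain
$$\psi_\theta(\lambda)^{(-1)^{n-1}}=\prod_{(F,G)}(\lambda^{i(F)}-1)^{(-1)^{\dim F}\Vol F\Vol G},$$
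which is the Saito dual of (\ref{psi}). If $\gcd(a,h)=1$, then $\theta$ and $\theta^a$ have the same orbits, and so $\psi_\theta=\psi_{f'}$.
\end{proof}

\section{Dolgachev and Gabrielov numbers}

Dolgachev numbers are orders of isotropy groups of the $\CC^*$-action. The Gabrielov numbers of an invertible polynomial $f(x,y,z)$ are those of the cusp $f-xyz$ \cite{ET11}. They can be read off from its characteristic polynomial
$$(\lambda-1)^{-1}(\lambda^{\gamma_1}-1)(\lambda^{\gamma_2}-1)(\lambda^{\gamma_3}-1).$$
In our setting the analogue of the cusp is $f-x^\mu$.

Let $Z'=(D'\setminus\{0\})/\CC^*$. Let $Z'_k\subset Z'$ be the set of orbits with isotropy group of order $k$, and put
$$\chi_{\rm st}(Z'_k)=\sum_{G\neq\Gamma}\Vol G\cdot\chi(Z'_k\cap O'_G/\CC^*).$$
If $D'$ has an isolated singularity, then $X'$ is smooth along $D'\setminus\{0\}$, and this is the ordinary Euler characteristic. For $a=1$ the product in the next theorem is then the orbit invariant of $D'$ studied in \cite{EG02}. We abbreviate $\gcd(a,k)$ to $(a,k)$.

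\begin{theorem}\label{cusp}
If $\gcd(a,h)=1$, then
$$\psi_{f-x^\mu}(\lambda)=\prod_{k\ge1}\big(\lambda^{k/(a,k)}-1\big)^{(a,k)\,\chi_{\rm st}(Z'_k)} .$$
\end{theorem}

\begin{proof}
Put $\varphi=f-x^\mu$. Its Newton polytope is the pyramid with base $\Gamma$ and apex $\mu$. On a face $s$ containing the apex, the Euler field of $w$ sends $\varphi_s$ to $h\varphi_s+ax^\mu$. Hence $\varphi$ is non-degenerate. The monomial $x^\mu$ vanishes outside $T$. So $\psi_\varphi$ is obtained from (\ref{psi}) by replacing the factor of the pair $(\emptyset,\Gamma)$ with the contribution of the compact facets of $\Gamma_+$.

The base of the pyramid has inner normal $-w$ and is not such a facet. The other facets are $s_G=\conv(\{\mu\}\cup G)$, where $G$ is a facet of $\Gamma$. Their inner normals lie in $K^\vee$, hence in $\Int\sigma$ by (\ref{dualcone}). So the $s_G$ are exactly the compact facets of $\Gamma_+$.

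Let $e\in M'$ be the primitive generator of the ray $\sigma'^\vee\cap G^\perp$. The isotropy group on the one-dimensional orbit $O'_G$ has order $k=\la w',e\ra=h\la\mu,e\ra$. The inner normal $A^te$ of $s_G$ is primitive in $N+\ZZ w/a$, and $\la\mu,A^te\ra=k/a$. As $\la\mu,w\ra$ is prime to $a$, a vector of $N+\ZZ w/a$ lies in $N$ if and only if $\mu$ is integral on it. Therefore $d(s_G)=k/(a,k)$.

The normalized volume of $\conv(\{0\}\cup s_G)$ with respect to $M$ equals that of $\conv(\{0,h\mu\}\cup G)$ with respect to $M_h$. The latter is $k\Vol G$, because $G$ has distance one from the origin in $M_h$. Hence $\Vol s_G=(a,k)\Vol G$, and by (\ref{MT}) the facet $s_G$ contributes to $\psi_\varphi$ the factor
\begin{equation}\label{facet}
\big(\lambda^{k/(a,k)}-1\big)^{(a,k)\Vol G}.
\end{equation}

We turn to the right-hand side. Let $G\ne\Gamma$ be any face of $\Gamma$, and let $F=P\cap G^\perp$. The quotient $O'_G/\CC^*$ is a torus of dimension $r=n-2-\dim G$, in which $Z'$ is defined by $f'_F$. The volume of $F$ is the same for $M'$ as for $N$, because $\gcd(a,h)=1$ implies $M'\cap\mu^\perp=N\cap\mu^\perp$. If $r\geq1$, the Euler characteristic of $Z'\cap O'_G/\CC^*$ is thus $(-1)^{\dim F+1}\Vol F$ when $F$ and $G$ are complementary, and zero otherwise. If $r=0$, the torus is a point, which belongs to $Z'$ unless $F$ and $G$ are complementary. So the same formula holds after adding $1$.

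These additional terms give the factors (\ref{facet}). For a complementary pair, $f'$ does not vanish identically on $O'_G$. The isotropy group then lies in the group of $h$-th roots of unity, which acts as the group generated by $\theta$. By the proof of Theorem~\ref{saito} it has order $h/i(F)$, a number prime to $a$. So the remaining terms give the factors of (\ref{psi}) with $G\ne\Gamma$.
\end{proof}

Let $n=3$ and $a=1$. Then $D$ is a normal surface, so its singularity is isolated and $Z=(D\setminus\{0\})/\CC^*$ is a smooth projective curve. The {\em Dolgachev numbers} $\alpha_1,\dots,\alpha_r$ are the orders of the isotropy groups at the points of $Z$ outside $T/\CC^*$. Some of them may equal $1$.

\begin{corollary}
For $n=3$ and $a=1$ we have
$$\psi_{f-x^\mu}(\lambda)=(\lambda-1)^{-\Vol P}\prod_j(\lambda^{\alpha'_j}-1),\qquad \sum_i\alpha_i+\sum_j\alpha'_j=24 .$$
\end{corollary}

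\begin{proof}
The part of $Z'$ in $T'/\CC^*$ has trivial isotropy and Euler characteristic $-\Vol P$. So the first formula is Theorem~\ref{cusp}.

Let $R=\CC[X][t]/(f-t^h)$ with $\deg t=1$. This is a three-dimensional Gorenstein ring of $a$-invariant zero. The surface $Y=\operatorname{Proj}R$ is the union of $Z$ and $V=\{f=1\}$. The fibre $V$ is transversal to the orbits, so it has singularities of type $A_{\Vol F-1}$ on the orbits of the edges $F$ of $P$ and is smooth elsewhere. At a point of $Z$ with isotropy of order $\alpha$, the surface $Y$ is the quotient of a smooth slice by a cyclic group of order $\alpha$ which preserves a volume form. This gives a singularity of type $A_{\alpha-1}$.

Since $K_Y=0$ and $H^1(Y,\mathcal O_Y)=0$, the minimal resolution of $Y$ is a K3 surface. Its Euler characteristic is
$$24=(\deg\psi_f+\Vol P)+\Big(\sum\alpha_i-\Vol\Gamma\Big).$$
By (\ref{MT}), $\deg\psi_f-\deg\psi_{f-x^\mu}$ is the normalized volume of the pyramid $\conv(\{\mu\}\cup\Gamma)$, which is $\Vol\Gamma$. The second formula now follows from the first.
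\end{proof}

\section{A bound for the degree}

Define $t_1=1$ and $t_{k+1}=t_k(t_k+1)$, so that the numbers $t_k+1=2,3,7,43,\dots$ form Sylvester's sequence.

\begin{theorem}\label{bound}
For fixed $n$ and $a$ there are, up to isomorphism, only finitely many pairs $(W,\Gamma)$ satisfying the conditions of Theorem~\ref{main}(a). Their degree satisfies
$$h\le t_n(t_n+a).$$
Equality holds if and only if $a$ is prime to $t_n$, $X=\CC^n$, and, after permuting and rescaling the variables,
$$f=x_1^{t_1+1}+\dots+x_{n-1}^{t_{n-1}+1}+x_n^{t_n+a}.$$
\end{theorem}

For $n=3$ and $a=1$ the extremal case is $E_{12}$, with $h=42$. Finiteness for normal surfaces in $\CC^3$ is proved in \cite{Wa}. Inequalities of the kind occurring in the next lemma were used for lattice simplices by Averkov, Kr\"umpelmann and Nill \cite{AKN}. Our proof of the lemma follows Soundararajan \cite{So}.

\begin{lemma}\label{sylv}
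Let $q_1\ge\dots\ge q_k>0$ and $a\ge1$ satisfy
\begin{align}
q_1\cdots q_j&\le1-q_1-\dots-q_j\qquad(1\le j<k),\label{ps1}\\
a\,q_1\cdots q_k&\le1-q_1-\dots-q_k.\label{ps2}
\end{align}
Put $y_i=1/(t_i+1)$ for $i<k$ and $y_k=1/(t_k+a)$. Then
$$\sum q_i\le\sum y_i=1-\frac{a}{t_k(t_k+a)},$$
with equality only if $q_i=y_i$ for all $i$.
\end{lemma}

\begin{proof}
We have $y_1\cdots y_{k-1}=1/t_k=1-y_1-\dots-y_{k-1}$. So the $y_i$ have the stated sum and satisfy (\ref{ps2}) with equality.

Suppose that $\sum q_i\ge\sum y_i$. Then $\prod q_i\le\prod y_i$. Let $j$ be maximal with $q_j\cdots q_k\le y_j\cdots y_k$. Then $q_j\cdots q_l\le y_j\cdots y_l$ for $j\le l\le k$. With $q_{k+1}=0$ we get
$$\sum_{i\ge j}(y_i-q_i)\ge\sum_{i\ge j}q_i\log\frac{y_i}{q_i}=\sum_{l\ge j}(q_l-q_{l+1})\log\frac{y_j\cdots y_l}{q_j\cdots q_l}\ge0 .$$
The first inequality is strict unless $q_i=y_i$ for all $i\ge j$. By induction on $k$, applied with $a=1$, we also have $\sum_{i<j}q_i\le\sum_{i<j}y_i$, with equality only if the terms agree. Hence $q_i=y_i$ for all $i$.
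\end{proof}

\noindent{\em Proof of Theorem~\ref{bound}. }
By Carath\'eodory's theorem,
$$w/h=q_1v_1+\dots+q_kv_k$$
with linearly independent vertices $v_i$ of $P$ and $q_1\ge\dots\ge q_k>0$. Then $1-\sum q_i=a/h$. We verify the hypotheses of the lemma.

Suppose that (\ref{ps1}) fails for some $j$. For $z\in\RR^j$ put $s=z_1+\dots+z_j$. The linear forms $z_i/q_i-s$ have determinant $(1-q_1-\dots-q_j)/(q_1\cdots q_j)$, which lies strictly between $0$ and $1$. By Minkowski's theorem there is a non-zero $z\in\ZZ^j$ with $|z_i/q_i-s|<1$ for all $i$, and we may assume that $s\ge0$. Put $x=\sum z_iv_i$.

Let $m$ be a vertex of $\Gamma$. We have $z_i<(s+1)q_i$, $\la m,v_i\ra\ge0$ and $\sum_{i\le j}q_i\la m,v_i\ra\le1$. Hence $\la m,x\ra<s+1$, and by integrality $\la m,x\ra\le s=\la\mu,x\ra$. So $-x\in K^\vee\setminus\{0\}$. By (\ref{dualcone}) this gives $-s=\la\mu,-x\ra>0$, a contradiction.

Since $\Gamma$ spans $M_\RR$, it has vertices $m_1,\dots,m_k$ for which the matrix $C=(\la m_j,v_i\ra)$ is invertible. We have $\sum_i\la m_j,v_i\ra q_i=1$ for all $j$. By Cramer's rule $(\det C)\,w/h\in N$, so $h$ divides $\det C$. On the other hand, the matrix $(\la m_j,v_i\ra q_i)$ is stochastic. By Hadamard's inequality its determinant has absolute value at most $1$, with equality only for a permutation matrix. Therefore
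$$q_1\cdots q_k\le1/|\det C|\le1/h ,$$
which is (\ref{ps2}). The lemma now gives $h\le t_k(t_k+a)\le t_n(t_n+a)$.

If equality holds, then $k=n$, $q_i=y_i$ and $\prod q_i=1/h$. After renumbering the $m_j$, it follows that $C$ is diagonal with entries $1/y_i$. As $m_j\in\sigma^\vee$, this forces $\sigma=\pos\{v_1,\dots,v_n\}$. In the chain
$$\textstyle\bigoplus\ZZ v_i\subset N\subset N+\ZZ w/h\subset\bigoplus\ZZ y_iv_i$$
both the total index and the middle index are $h$. Hence $N=\bigoplus\ZZ v_i$ and $X=\CC^n$. The integers $1/y_i$ have product $h$ and least common multiple $h$, so they are pairwise coprime. Thus $a$ is prime to $t_n$, and the pure powers are the only monomials of degree $h$. Conversely, for $a$ prime to $t_n$ the stated polynomial has an isolated singularity, degree $t_n(t_n+a)$ and $a$-invariant $a$.

For finiteness, consider $\Pi=\tilde\Delta(W)^\circ$. By (\ref{polar}) it is a lattice polytope for $L=N+\ZZ w/a$. If $x\in N\cap\Int\Pi$, then $\la u,x\ra>-1$ on $\tilde\Gamma\subset\Pi^\circ$. As $\tilde\Gamma$ is a lattice polytope, $\la u,x\ra\ge0$ on $\tilde\Gamma$, and so $x=0$. Hence the origin is the only interior point of $\Pi$ in $aL\subset N$.

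Lagarias and Ziegler \cite{LZ} proved that the $n$-dimensional lattice polytopes with exactly one interior point in $aL$ have bounded volume, and that there are only finitely many lattice polytopes of bounded volume up to isomorphism. Given $(L,\Pi)$, there are finitely many choices for the sublattice $N$ of index $a$, the vertex $-w/a$, and the lattice polytope $\tilde\Gamma\subset\Pi^\circ$.\hfill$\Box$

\section{Isolated singularities}

All singularities in \cite{E00} are ICIS. We finally ask what remains of this in higher dimensions. In the setting of good pairs it is known that duality need not preserve quasismoothness \cite[Example~6.7]{ACG19}.

\begin{theorem}\label{isolated}
\begin{itemize}
\item[(a)] For $n=3$, both $D$ and $D'$ have isolated singularities. For every $n\ge4$ there is a dual pair with $a=1$ in which $D$ has an isolated singularity and $D'$ does not.
\item[(b)] For every $n\ge3$ there is a dual pair with $a=1$ in which both $D$ and $D'$ have isolated singularities and $P$ is not a simplex.
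\item[(c)] If $n\ge5$ and both $D$ and $D'$ are ICIS, then $X\cong X'\cong\CC^n$, and $f$ and $f'$ are invertible polynomials with transposed exponent matrices. This fails for $n=4$, even if $a=1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $n=3$ the singular loci are $\CC^*$-invariant, and by normality they are finite outside the origin. So they lie in $\{0\}$.

For $n\geq4$ take $f=x_1^{n+1}+\dots+x_n^{n+1}$ on $\CC^n$. The edges of $P'=\Gamma$ have length $n+1$. So $X'$ is singular along orbit closures of dimension $n-2\ge2$. The Cartier divisor $D'$ meets them in a set of positive dimension, along which it is singular.

(b) Put $d=n-1$, $p=3d-4$ and $r=4d-5$, so that $3r=4p+1$. Let $\CC^*$ act on $\CC^{n+1}$, with coordinates $s,t,x_1,\dots,x_d$, by the weights
$$\rho=(p,\,r,\,-2p,\,-1,\dots,-1),$$
and let $X$ be the affine quotient. Thus $N=\ZZ^{n+1}/\ZZ\rho$, and $\sigma$ is spanned by the images of the unit vectors. The weights add up to zero, so $X$ is Gorenstein with $x^\mu=stx_1\cdots x_d$. There are at least two weights of each sign, so $P$ has $n+1$ vertices.

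Let $w$ be the class of $(2,1,1,0,\dots,0)$. Subtracting a small positive multiple of $\rho$ shows that $w\in\Int\sigma$. The polynomial
$$f=s^2x_1+t^3x_1^2x_2+t^5\sum_{i=2}^{d-1}x_i^{5r-1}x_{i+1}+t^3x_d^{3r+p}s$$
is invariant and has degree $h=5$, while $x^\mu$ has degree $4$. So $w$ is primitive and $a=1$. The $n$ exponents of $f$ are linearly independent. Hence $f$ is non-degenerate and $\Gamma$ is a simplex.

The complement $X\setminus\{0\}$ is the geometric quotient of the set $\Omega$ where $(s,t)\ne0$ and $x\ne0$. Since $\gcd(r,2p)=1$, the action on $\Omega$ is free except where $s$ and $x_1$ are the only non-zero coordinates. At these points $f\neq0$.

For fixed $t\ne0$, $f$ is a loop polynomial in $s,x_1,\dots,x_d$ with all leading exponents at least $2$. Its only critical point is therefore the origin \cite{KS}. For $t=0$ we have $\partial f/\partial x_1=s^2$. So $f$ has no critical point in $\Omega$, and $D\setminus\{0\}$ is smooth.

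As $P'=\Gamma$ is a simplex, $X'=\CC^n/H$ for a finite diagonal group $H$. The pull-back of $f'$ to $\CC^n$ contains the monomials $y_j^{b_j}y_{j-1}$, $j\in\ZZ/n\ZZ$, of the transposed loop. They are invariant under $H$. So an element of $H$ fixing $y_j$ also fixes $y_{j-1}$, and hence is trivial. Thus $H$ acts freely outside the origin. The transposed loop has an isolated critical point, and so has the pull-back of $f'$ for general coefficients. Hence $D'\setminus\{0\}$ is smooth.

(c) If the Cartier divisor $D$ is an ICIS, then $\mathcal O_{X,0}$ is a complete intersection and $X$ is smooth along $D\setminus\{0\}$. The singular locus of $X$ is $\CC^*$-invariant and meets $D$ at most in $0$, so it has dimension at most one. For $n\ge5$ the ring $\mathcal O_{X,0}$ is therefore regular in codimension three.

By Grothendieck's theorem \cite[XI, 3.14]{SGA}, a local complete intersection ring which is factorial in codimension three is factorial. So all toric divisors of $X$ are Cartier, and $X\cong\CC^n$. The same applies to $X'$. Thus $P$ and $\Gamma$ are unimodular simplices. The monomials of $f$ and $f'$ correspond to their vertices, and the two exponent matrices are $(\la m_j,v_i\ra)$ and its transpose.

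For $n=4$, let $f_0$ be the function on the quadric $X_0$ which defines the self-dual ICIS $M_{1,0}$ in \cite{E00}. It has $h=7$ and $a=1$. Then $f=f_0+u^8$ on $X_0\times\CC$ defines an ICIS with $h=56$ and $a=1$. As $7$ and $8$ are coprime, the lattice $M_{56}$ and the cone $\pos\Gamma$ in (\ref{model}) split as products. Hence $X'=X'_0\times\CC$ and $f'=f'_0+u^8$. So $f$ is self-dual, although $X$ is singular.
\end{proof}

\end{document}
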